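\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\type}[1]{$\mathsf{X}_{(#1)}$}
\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\rT}{\mathrm{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Rationality criteria for Fano threefolds]
{A short proof of the rationality criteria for Fano threefolds
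with higher geometric Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Prokhorov on rationality and
unirationality, over a field of characteristic~$0$, of geometrically rational Fano
threefolds whose Picard number is~$1$ and whose geometric Picard number is larger.
All parameterizations are obtained directly from Weil restriction of scalars.
No Sarkisov links, Hilbert schemes of curves, or conic bundles are used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result}

The aim of this paper is to reprove, by more elementary means, the main theorem
of~\cite{KP}. Throughout, $\kk$ is a field of characteristic~$0$ with algebraic
closure~$\bkk$, and $X$ is a smooth geometrically rational Fano threefold over~$\kk$
such that
\begin{equation*}
\rho(X)=1\qquad\text{and}\qquad r:=\rho(X_\bkk)>1.
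\end{equation*}
(The case $r=1$ is the subject of~\cite{KP19}.) By the work of Prokhorov~\cite{P} and of
Alzati and Bertolini~\cite{AB}, such a threefold has one of the six types of
Table~\ref{table}. We keep the names used in~\cite{KP}; the letter $\iota$ stands for the
index of~$X_\bkk$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccp{0.68\textwidth}}
\hline
&$\iota$&$r$&\multicolumn{1}{c}{$X_\bkk$}\\
\hline
\type{3,3}&1&2&complete intersection of three $(1,1)$-divisors in $\PP^3\times\PP^3$\\
\type{1,1,1,1}&1&4&$(1,1,1,1)$-divisor in $(\PP^1)^4$\\
\type{4,4}&1&2&smooth quadric in $\PP^4$ blown up in a rational normal quartic\\
\type{2,2,2}&1&3&complete intersection of a $(1,1,0)$-, a $(1,0,1)$-, and a
$(0,1,1)$-divisor in $(\PP^2)^3$\\
\type{2,2}&2&2&$(1,1)$-divisor in $\PP^2\times\PP^2$\\
\type{1,1,1}&2&3&$(\PP^1)^3$\\
\hline
\end{tabular}
\smallskip
\caption{The six types}\label{table}
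\end{table}

\begin{theorem}[{Kuznetsov--Prokhorov, \cite[Theorem~1.2]{KP}}]\label{thm:main}
Let $X$ be a smooth Fano threefold over~$\kk$ of a type listed in Table~\textup{\ref{table}},
with $\rho(X)=1$.
\begin{enumerate}
\item[\textup{(i)}] For all six types, $\kk$-unirationality of $X$ is equivalent to
$X(\kk)\ne\varnothing$.
\item[\textup{(ii)}] For the types \type{4,4}, \type{2,2,2}, \type{2,2}, and \type{1,1,1},
$\kk$-rationality of $X$ is equivalent to $X(\kk)\ne\varnothing$.
\item[\textup{(iii)}] For the type \type{3,3}, the threefold $X$ is not $\kk$-rational.
\end{enumerate}
\end{theorem}

As $\kk$ is infinite, the $\kk$-points of a $\kk$-unirational variety are Zariski dense.
So there is nothing to prove when $X(\kk)=\varnothing$, and
\emph{from now on we assume that $X$ has a $\kk$-point~$x$}.
The theorem then splits into the following statements:
\begin{itemize}
\item the types \type{1,1,1}, \type{2,2}, and \type{2,2,2} are rational
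(Corollary~\ref{cor:111}, Propositions~\ref{prop:22} and~\ref{prop:222});
\item the type \type{1,1,1,1} is unirational (Proposition~\ref{prop:1111});
\item the types \type{3,3} and \type{4,4} are unirational (Proposition~\ref{prop:unirat});
\item the type \type{4,4} is rational (Proposition~\ref{prop:44});
\item the type \type{3,3} is not rational (Proposition~\ref{prop:33}).
\end{itemize}
The paper~\cite{KP} also constructs threefolds of type \type{1,1,1,1} that are not stably
rational. That separate result is not discussed here.

\subsection{The proofs}

The argument of~\cite{KP} treats five types by a toric birational transformation of a
product of projective spaces. For the type \type{4,4} it builds two Sarkisov links, one for
points on lines and one for the other points. These rely on the classification of extremal
contractions and on a study of the Hilbert schemes of lines, conics, and twisted cubics.
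Non-rationality of the type \type{3,3} is obtained by flopping to a conic bundle.

We start instead from an embedding $X\subset\Res_{\kk'/\kk}\PP^n$, where $[\kk':\kk]=r$
(\S\ref{sec:models}). In an affine chart that has $x$ at infinity the equations of~$X$ drop
in degree, and this settles four types (\S\ref{sec:models} and~\S\ref{sec:chart}).
For the types \type{3,3} and \type{4,4} the extension $\kk'/\kk$ is quadratic,
$X_{\kk'}$ is rational, and each of the three remaining statements comes from adding an
object to its conjugate.
\begin{itemize}
\item A general $\kk'$-point and its conjugate lie on an elliptic curve with origin~$x$.
Their sum is a $\kk$-point, and this gives unirationality (\S\ref{sec:unirat}).
The position of $x$ does not matter.
\item For the type \type{4,4}, the threefold $X_{\kk'}$ is a blown up quadric. The sum of a
suitably scaled stereographic projection and its conjugate is a birational map
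$X\dashrightarrow\Af^3_\kk$, by the Cayley--Hamilton theorem (\S\ref{sec:44}).
\item For the type \type{3,3}, one plane quartic parameterizes two conjugate families of
lines, and the sum of the two families is constant in the Chow group. So the intermediate
Jacobian is a quadratic twist of the Jacobian of the quartic (\S\ref{sec:33}).
\end{itemize}
Parts (i) and (ii) use only textbook algebraic geometry. Part~(iii) uses in addition the
Torelli theorem and the general Clemens--Griffiths criterion over~$\kk$, both recalled
in~\S\ref{subsec:ij}.

Several ingredients come from earlier work. Lemmas~\ref{lem:33} and~\ref{lem:galois} are
standard, and our proofs of them are close to those in~\cite[\S2.1 and \S6.1]{KP}. The cubic
model in Proposition~\ref{prop:1111}, and the projections in Propositions~\ref{prop:22}
and~\ref{prop:222}, are affine versions of constructions in~\cite[\S4]{KP}; see
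also~\cite{Zak} for forms of Segre varieties and their hyperplane sections. Weil
restrictions were applied to these threefolds by Kuznetsov~\cite{K22}, where the model of
Lemma~\ref{lem:44} also appears. The tangent line construction on a cubic is classical.
Producing unirational parameterizations from conjugate points is an idea we take from
Koll\'ar~\cite{Kol} and Koll\'ar--Mella~\cite{KM}. The planes $E(B)$ of~\S\ref{sec:44} are
the points of the variety of reductions studied by Iliev and Manivel~\cite{IM}. That variety
is a quintic del Pezzo threefold, as is the end of one of the links in~\cite{KP}, but we
will not need this. The use of twisted Jacobians as an obstruction is due to Benoist and
Wittenberg~\cite{BW}. Finally, Li, Malbon, and Pinardin~\cite{LMP} proved the analogue
of~(iii) for group actions over~$\bkk$ by finding the same sign in $H^2(X,\Omega^1_X)$.
Our \S\ref{sec:33} is a Galois counterpart of their argument, with a relation between lines
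in place of the cohomological computation.

\section{Geometric models and Weil restriction}\label{sec:models}

In this section we embed $X_\bkk$ into a product of projective spaces and descend the
embedding to~$\kk$.

\subsection{Models over $\bkk$}

For every type except \type{4,4}, Table~\ref{table} presents $X_\bkk$ as a complete
intersection
\begin{equation}\label{eq:emb}
X_\bkk\subset\PP(V_1)\times\dots\times\PP(V_r),\qquad \dim V_i=n+1.
\end{equation}
Let $\pi_i\colon X_\bkk\to\PP(V_i)$ be the projections and let $H_i$ be the pullbacks of the
hyperplane classes. By adjunction,
\begin{equation}\label{eq:K}
-K_{X_\bkk}=\iota\,(H_1+\dots+H_r).
\end{equation}
The first lemma extends this to the type \type{4,4}, with $n=4$. Let $S$ be the space of
symmetric $3\times3$ matrices over~$\bkk$, and write $A^\#$ for the adjugate of $A\in S$.

\begin{lemma}\label{lem:44}
If $X$ has type \type{4,4}, there are nonzero linear forms $p,q$ on~$S$ such that
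\begin{equation*}
Q_1=\{[A]\in\PP(S)\mid p(A)=q(A^\#)=0\}
\end{equation*}
is a smooth quadric threefold and $X_\bkk\subset\PP(\Ker p)\times\PP(\Ker q)$ is the closure
of the graph of the map $[A]\mapsto[A^\#]$ on~$Q_1$. The projections are given by the
complete linear systems $|H_1|$ and $|H_2|$, neither of them is finite, and~\eqref{eq:K}
holds.
\end{lemma}

\begin{proof}
The six entries of $A^\#$ cut out the Veronese surface of matrices of rank one, and a
rational normal quartic is a section of this surface by a hyperplane $p=0$. The six entries
stay linearly independent on the hyperplane, because the surface lies on no reducible
quadric. So they form a basis of the space of quadrics through the quartic, and they
generate its ideal. Hence the given smooth quadric has an equation $q(A^\#)=0$, and its
blowup $\pi_1$ along the quartic is the closure of the graph. If $E$ is the exceptional
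divisor, then $\pi_2$ is given by the complete system $|2H_1-E|$, and
$-K_{X_\bkk}=3H_1-E=H_1+H_2$.

It remains to find a curve contracted by~$\pi_2$. Choose a column vector $e\ne0$ with
$q(ee^{\mathsf t})=0$. On the plane $\{Ae=0\}\subset\PP(S)$ the matrix $A^\#$ is a multiple
of~$ee^{\mathsf t}$. Take a line in this plane on which $p$ vanishes. It lies on~$Q_1$, and
$\pi_2$ contracts its strict transform.
\end{proof}

For the type \type{3,3}, let $W\subset V_1^\vee\otimes V_2^\vee$ be the $3$-dimensional
space spanned by the equations of~$X_\bkk$, and let $\Gamma=\{\det=0\}\subset\PP(W)$.

\begin{lemma}\label{lem:33}
The scheme $\Gamma$ is a smooth plane quartic. The left and right kernels of a form
$a\in\Gamma$ are points $v_1(a)\in\PP(V_1)$ and $v_2(a)\in\PP(V_2)$. The maps
$v_i\colon\Gamma\to\PP(V_i)$ are closed embeddings, and $\pi_i$ is the blowup
of~$v_i(\Gamma)$.
\end{lemma}

\begin{proof}
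Let $a\in\Gamma$. The divisor $a=0$ is singular along the product of the two projectivized
kernels of~$a$, so this product misses the smooth complete intersection~$X_\bkk$. Any two
bilinear forms have a common zero on $\PP^1\times\PP^1$, hence $a$ has corank one. The
differential of $\det$ at~$a$ is then a nonzero multiple of $b\mapsto b(v_1(a),v_2(a))$. It
does not vanish on~$W$, since $(v_1(a),v_2(a))\notin X_\bkk$. Thus $\Gamma$ is a smooth
quartic.

The fiber of $\pi_1$ over $u$ is the projectivized kernel of the map $V_2\to W^\vee$ defined
by~$u$. Its cokernel is dual to $\{a\in W\mid a(u,-)=0\}$, and has dimension at most one
because $\Gamma$ contains no lines. So $v_1$ is injective, and the rank of $V_2\to W^\vee$
is~$2$ on $v_1(\Gamma)$ and $3$ elsewhere. Over a neighborhood $U$ of a point
of~$v_1(\Gamma)$ we can therefore eliminate two variables and write $X_\bkk$ as
$\{\alpha y_0+\beta y_1=0\}\subset U\times\PP^1$. Smoothness of $X_\bkk$ means that $d\alpha$
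and $d\beta$ are independent along $\{\alpha=\beta=0\}$. Hence $v_1(\Gamma)$ is a smooth
curve and $\pi_1$ is its blowup. The bijective morphism $\Gamma\to v_1(\Gamma)$ is then an
isomorphism. The same argument applies to~$\pi_2$.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{lem:galois}
For all six types, $\pi_i$ is given by the complete linear system~$|H_i|$, and
$\Gal(\bkk/\kk)$ permutes the classes $H_1,\dots,H_r$ transitively.
\end{lemma}

\begin{proof}
We first prove that $H^0(X_\bkk,\cO(H_i))=V_i^\vee$ and that the projection of $X_\bkk$
forgetting the $i$-th factor is not finite. For the type \type{4,4} this is
Lemma~\ref{lem:44}, so let $X_\bkk$ be a complete intersection. In the Koszul resolution of
$\cO_{X_\bkk}(H_i)$, every summand other than $\cO(H_i)$ has degree between $-n$ and $-1$ on
some factor, hence is acyclic. This gives the first claim. The fibers of the projection are
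linear spaces, so if it were finite, it would be a closed embedding. Then $X_\bkk$ would be
$\PP^3$, or $(\PP^1)^3$, or a smooth component of a $(1,1)$-divisor in $\PP^2\times\PP^2$
(for $\iota=2$ the target is only a surface). In each case its Picard number would be $r-1$,
which is false.

Thus there are curves $C_i$ with $H_i\cdot C_i>0$ and $H_j\cdot C_i=0$ for $j\ne i$. As
$r=\rho(X_\bkk)$, the nef classes $H_i$ form a basis of $\Pic(X_\bkk)\otimes\mathbb Q$ and
span the nef cone. The Galois group permutes the rays of this cone and fixes $\sum H_i$
by~\eqref{eq:K}. Since $\Pic(X_\bkk)$ is torsion free, it permutes the~$H_i$. A multiple of
the sum over any orbit lies in $\Pic(X)$, so $\rho(X)=1$ leaves room for only one orbit.
\end{proof}

Let $\kk'\subset\bkk$ be the fixed field of the stabilizer of~$H_1$, so that $[\kk':\kk]=r$.
We write $\Res=\Res_{\kk'/\kk}$ for Weil restriction, see~\cite[\S7.6]{BLR}. It preserves
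open embeddings and takes $\Af^m_{\kk'}$ to~$\Af^{mr}_\kk$. In particular, it takes
$\kk'$-rational varieties to $\kk$-rational ones.

\begin{proposition}\label{prop:descent}
There is a morphism $\pi\colon X_{\kk'}\to\PP^n_{\kk'}$ whose $r$ conjugates are the
morphisms~$\pi_i$, for suitable bases of the~$V_i$. The corresponding $\kk$-morphism
$X\to\Res\PP^n_{\kk'}$ becomes the embedding~\eqref{eq:emb} over~$\bkk$.
\end{proposition}

\begin{proof}
On a smooth projective variety with a rational point, every Galois-invariant divisor class
comes from a line bundle. So $H_1$ comes from a line bundle on~$X_{\kk'}$, and we let $\pi$
be the morphism given by its sections. By Lemma~\ref{lem:galois}, the base changes of $\pi$
along the $r$ embeddings $\kk'\to\bkk$ are the morphisms given by $|H_1|,\dots,|H_r|$, that
is, the~$\pi_i$. Their product is the base change of $X\to\Res\PP^n_{\kk'}$ to~$\bkk$.
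\end{proof}

For the type \type{4,4} it follows that $\pi_2$, like $\pi_1$, is the blowup of a rational
normal quartic on a smooth quadric. We denote this quadric by $Q_2\subset\PP(\Ker q)$.
For the type \type{1,1,1} the proposition says that $X\cong\Res\PP^1_{\kk'}$, and we get

\begin{corollary}\label{cor:111}
A threefold of type \type{1,1,1} with a $\kk$-point is $\kk$-rational.
\end{corollary}

\section{Rationality of types \type{2,2} and \type{2,2,2},
and unirationality of type \type{1,1,1,1}}\label{sec:chart}

In this section we write down the equations of $X$ in an affine chart. Choose coordinates on
$\PP^n_{\kk'}$ with $\pi(x)=(1:0:\dots:0)$, and let $\Af^n_{\kk'}$ be the chart where the last
coordinate is~$1$. No $\pi_i(X_\bkk)$ lies in a hyperplane, so
\begin{equation*}
X^\circ:=X\cap\Res\Af^n_{\kk'}\subset\Af^{nr}_\kk
\end{equation*}
is a dense open subset of~$X$.

\subsection{The types \type{2,2} and \type{2,2,2}}

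Here $n=2$, and we write points of the chart as $(t:z:1)$. Over $\kk$ each of $t,z$ consists
of $r$ coordinates. Over $\bkk$ a linear change replaces them by the conjugates
$t_1,\dots,t_r$ and $z_1,\dots,z_r$. Put $v_i=(1,0,0)$ and $w_i=(0,z_i,1)$ in~$V_i$.

For $i\ne j$ let $F_{ij}$ be the bilinear equation of $X_\bkk$ on $V_i\times V_j$, so that
$F_{ji}$ is the transpose of~$F_{ij}$. Since $F_{ij}(v_i,v_j)=0$, the linear form
$a_{ij}:=F_{ij}(-,v_j)$ is defined on $V_i/\langle v_i\rangle$. The differential of $F_{ij}$
at~$x$ is the form $a_{ij}+a_{ji}$ on $\bigoplus V_l/\langle v_l\rangle$, and the equations
of~$X^\circ_\bkk$ are
\begin{equation}\label{eq:linear}
a_{ji}(w_j)\,t_i+a_{ij}(w_i)\,t_j+F_{ij}(w_i,w_j)=0,\qquad i<j.
\end{equation}

\begin{proposition}\label{prop:22}
A threefold of type \type{2,2} with a $\kk$-point is $\kk$-rational.
\end{proposition}

\begin{proof}
As $X$ is smooth at $x$, the forms $a_{12}$ and $a_{21}$ are not both zero.
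By~\eqref{eq:linear}, the equation of the integral hypersurface $X^\circ\subset\Af^4_\kk$ has
degree exactly one in~$t$. So it can be solved for one of the two $\kk$-coordinates of~$t$.
\end{proof}

\begin{proposition}\label{prop:222}
A threefold of type \type{2,2,2} with a $\kk$-point is $\kk$-rational.
\end{proposition}

\begin{proof}
We show that the $\kk$-morphism $X^\circ\to\Af^3_\kk$, $(t,z)\mapsto z$, is birational. Its
fibers are given by the three linear equations~\eqref{eq:linear} in $t_1,t_2,t_3$. Up to sign,
their determinant is
\begin{equation*}
\Delta=a_{12}(w_1)\,a_{23}(w_2)\,a_{31}(w_3)+a_{13}(w_1)\,a_{21}(w_2)\,a_{32}(w_3),
\end{equation*}
and we need to check that $\Delta$ is not identically zero.

The forms $F_{ij}$ are nondegenerate. Indeed, suppose that $u_1$ and $u_2$ are nonzero vectors
in the left and right kernels of~$F_{12}$, and choose $u_3\ne0$ with
$F_{13}(u_1,u_3)=F_{23}(u_2,u_3)=0$. Then $(u_1,u_2,u_3)$ is a point of $X_\bkk$ at which
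$dF_{12}=0$, contrary to smoothness. In particular, all the $a_{ij}$ are nonzero.

If $\Delta=0$, unique factorization gives $a_{ij}=c_{ij}m_i$, with constants $c_{ij}$ and
nonzero linear forms $m_i$ on $V_i/\langle v_i\rangle$, and
$c_{12}c_{23}c_{31}+c_{13}c_{21}c_{32}=0$. The last expression is, up to sign, the determinant
of the three differentials $c_{ij}m_i+c_{ji}m_j$ with respect to $m_1,m_2,m_3$. So these
differentials are dependent, and $X$ is singular at~$x$, a contradiction.
\end{proof}

\subsection{The type \type{1,1,1,1}}

Here $n=1$ and the chart is $\Res\Af^1_{\kk'}=\Af^4_\kk$. Over~$\bkk$ it has coordinates
$t=(t_1,\dots,t_4)$. The functions $\Tr(t)=\sum t_i$ and $\Nm(t)=\prod t_i$, as well as
coordinatewise multiplication and inversion, are defined over~$\kk$.

\begin{proposition}\label{prop:1111}
A threefold of type \type{1,1,1,1} with a $\kk$-point is $\kk$-unirational.
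\end{proposition}

\begin{proof}
Let $f$ be an equation of $X^\circ$ over~$\kk$. It has degree at most one in each~$t_i$. The
monomial $t_1t_2t_3t_4$ is absent, because $x=(\infty,\infty,\infty,\infty)$ lies on~$X$. So
$f=f_3+f_2+f_1+f_0$ with $f_d$ homogeneous of degree~$d$. In the local coordinates $u=t^{-1}$
at~$x$, the linear term of the equation of $X$ is $\Nm(u)f_3(u^{-1})$. It is nonzero and
defined over~$\kk$, so it equals $\Tr(cu)$ for some $0\ne c\in\kk'$. Replacing $f(t)$ with
$f(ct)/\Nm(c)$, we may assume that
\begin{equation*}
f_3(t)=\Nm(t)\Tr(t^{-1})=t_1t_2t_3+t_1t_2t_4+t_1t_3t_4+t_2t_3t_4.
\end{equation*}

The variety $\Sigma=\{v\mid \Nm(v)\ne0,\ \Tr(v^{-1})=0\}$ is $\kk$-rational, since inversion
identifies it with an open subset of a hyperplane. For $v\in\Sigma$ we have $f_3(v)=0$, so
\begin{equation*}
f(t+\lambda v)=f(t)+\lambda\,g(v,t)+\lambda^2h(v,t),
\end{equation*}
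where
\begin{equation*}
g(v,t)=\sum v_i\,\frac{\partial f}{\partial t_i}(t),
\qquad
h(v,t)=f_2(v)-\Nm(v)\sum v_i^{-2}t_i.
\end{equation*}
The equation $h(v,-)=0$ defines an affine hyperplane $\Pi_v$, which is parallel to $v$ because
$\sum v_i^{-1}=0$. The variety $Z=\{(v,t)\mid v\in\Sigma,\ t\in\Pi_v\}$ is an affine bundle
over~$\Sigma$, hence is $\kk$-rational. The function $g$ is not identically zero on~$Z$: for
$v=(1,1,-1,-1)$ its quadratic part $2(t_3t_4-t_1t_2)$ has no linear factor. So we have a
rational map over~$\kk$
\begin{equation*}
\varphi\colon Z\dashrightarrow X^\circ,\qquad
(v,t)\longmapsto t-\frac{f(t)}{g(v,t)}\,v.
\end{equation*}

For general $v$ it maps $\Pi_v$ into $\Pi_v$, with fibers contained in lines, so the image of
$\Pi_v$ has dimension at least~$2$. If $\varphi$ were not dominant, the closure of its image
would thus be an irreducible surface contained in $\Pi_v$ for all general~$v$. But the vectors
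$v^{-2}$, $v\in\Sigma(\bkk)$, span~$\bkk^4$, as one sees by taking for $v^{-1}$ the four
permutations of $(1,1,1,-3)$. Hence four general hyperplanes $\Pi_v$ meet in a single point,
and $\varphi$ is dominant.
\end{proof}

\section{Unirationality of types \type{3,3} and \type{4,4}}\label{sec:unirat}

In this section $X$ has type \type{3,3} or \type{4,4}. Thus $\kk'/\kk$ is quadratic, and each
$\pi_i$ is the blowup of a smooth irreducible curve, which is not a line, on $\PP^3$
(if $n=3$) or on a smooth quadric (if $n=4$). Note that $X_{\kk'}$ is $\kk'$-rational: $\pi$
maps it birationally onto $\PP^3_{\kk'}$ or onto a smooth quadric with the
$\kk'$-point~$\pi(x)$.

\subsection{Elliptic curves through a point}

Let $P_i\cong\PP^{n-1}_\bkk$ be the system of divisors in $|H_i|$ that pass through~$x$.

\begin{lemma}\label{lem:elliptic}
For general $(D_1,D_2)\in P_1\times P_2$, the intersection $C=D_1\cap D_2$ is a smooth
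connected curve of genus one. For any such curve, $\pi_i(C)$ is not contained in a line.
\end{lemma}

\begin{proof}
The base locus of $P_i$ is the fiber $F_i$ of $\pi_i$ through~$x$. It is either the point $x$
or, by~\eqref{eq:K}, a curve that the other projection maps isomorphically onto a line. So
for general $D_1,D_2$ we have $D_2\cap F_1=D_1\cap F_2=\{x\}$, and by Bertini's theorem
$C\setminus\{x\}$ is a smooth curve. The differential of $\pi_i$ at $x$ has rank at least~$2$.
Therefore the differentials of the local equations of the members of $P_i$ fill a subspace of
dimension at least~$2$ in $\rT_x^\vee X_\bkk$. General elements of these two subspaces are
independent, so $C$ is a smooth curve at $x$ too.

By~\eqref{eq:K} we have $K_C=0$, and the ideal of $C$ has a resolution
\begin{equation*}
0\longrightarrow\cO(K_{X_\bkk})\longrightarrow\cO(-H_1)\oplus\cO(-H_2)
\longrightarrow I_C\longrightarrow0.
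\end{equation*}
Here $H^2(\cO(K_{X_\bkk}))=H^1(\cO)^\vee=0$, and $H^1(\cO(-H_i))=0$ because
$H^1(\cO(-1))$ vanishes on $\PP^3$ and on a quadric threefold. So $H^1(I_C)=0$ and $C$ is
connected. Finally, the preimage of a line under $\pi_i$ is a union of rational curves and
points, so it cannot contain~$C$.
\end{proof}

\subsection{The sum of conjugate points}

\begin{proposition}\label{prop:unirat}
A threefold of type \type{3,3} or \type{4,4} with a $\kk$-point is $\kk$-unirational.
\end{proposition}

\begin{proof}
Let $P$ be the space of hyperplanes in $\PP^n_{\kk'}$ through~$\pi(x)$, so that
$(\Res P)_\bkk=P_1\times P_2$. Let $U\subset\Res P$ be the dense open subset over which
$D_1\cap D_2$ is a smooth connected curve of genus one. These curves form a family of elliptic
curves $\cC\to U$ with origin~$x$, defined over~$\kk$.

Let $Z$ be the twist of $\cC\times_U\cC$ by $\kk'/\kk$ with respect to the involution that
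exchanges the factors. The same twist of $X\times X$ is $R:=\Res X_{\kk'}$, which is
$\kk$-rational. Since addition on an elliptic curve is commutative, we have two
$\kk$-morphisms
\begin{align*}
e&\colon Z\longrightarrow R,& (C,y,z)&\longmapsto(y,z),\\
s&\colon Z\longrightarrow X,& (C,y,z)&\longmapsto y+z\in C.
\end{align*}
The variety $Z$ is geometrically irreducible of dimension $2(n-1)+2=2n$.

The fiber of $e$ over $(y,z)$ is the intersection of $U$ with $P_1(y,z)\times P_2(y,z)$, where
$P_i(y,z)\subset P_i$ is the linear system of divisors through $y$ and~$z$. If $y$ and $z$ are
general points on a curve of the family, then $\pi_i(x),\pi_i(y),\pi_i(z)$ span a plane by
Lemma~\ref{lem:elliptic}, and $P_i(y,z)\cong\PP^{n-3}$. So $e$ has a nonempty fiber of
dimension $2n-6=\dim Z-\dim R$, and therefore $e$ is dominant.

Put $K=\kk(R)$ and $K'=K\otimes_\kk\kk'$. At the generic point of $R$, both $y$ and $z$ are
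$K'$-points of~$X$. So $P_1(y,z)$ is a linear subspace of $P_{K'}$, and $P_2(y,z)$ is its
conjugate. The generic fiber of $e$ is thus a dense open subset of
$\Res_{K'/K}\PP^{n-3}_{K'}$. It is $K$-rational, hence $Z$ is $\kk$-rational.

As $e$ is dominant, so is $\cC\to X$. The addition map $Z\to\cC$ is surjective, so $s$ is
dominant.
\end{proof}

\section{Rationality of type \type{4,4}}\label{sec:44}

In this section $X$ has type \type{4,4}, and we use the model of Lemma~\ref{lem:44}.

\subsection{Two stereographic projections}

Let $Q\subset\PP(V)$ be a smooth quadric with a rational point~$[v]$. Choose an equation
$\ell$ of the tangent hyperplane at $[v]$ and a vector $u_0$ with $\ell(u_0)=1$. The
\textsf{stereographic projection} from $[v]$ is the birational map
\begin{equation*}
Q\dashrightarrow\Ker(\ell)/\langle v\rangle\cong\rT_{[v]}Q,\qquad
[u]\longmapsto u/\ell(u)-u_0\pmod v.
\end{equation*}
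Changing $v$, $\ell$, or $u_0$ changes it by a homothety and a translation of~$\rT_{[v]}Q$.

A general matrix in $Q_1$ is invertible, for otherwise the threefold $Q_2$ would lie in the
Veronese surface. By Proposition~\ref{prop:unirat} the set $X(\kk)$ is dense, so we may choose
the $\kk$-point $x$ in such a way that $\pi_1(x)$ is an invertible matrix. A substitution
$A\mapsto gAg^{\mathsf t}$ acts linearly on $A^\#$, so it only changes $p$ and~$q$. Thus we may
assume that $x=([I],[I])$, where $I$ is the identity matrix. Then $p(I)=q(I)=0$, and we regard
$p$ and $q$ as linear forms on
\begin{equation*}
M:=S/\langle I\rangle=\rT_{[I]}\PP(S).
\end{equation*}

We have $(I+\varepsilon B)^\#\equiv I+\varepsilon(\operatorname{tr}(B)I-B)$
modulo~$\varepsilon^2$, so the differential of $[A]\mapsto[A^\#]$ at $[I]$ is
$-\mathrm{id}_M$. Hence the tangent space of $Q_1$ at $[I]$ is $M_0:=\{p=q=0\}\subset M$. The
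same is then true for the smooth threefold~$Q_2$, and
\begin{equation}\label{eq:diff}
d\pi_1=-d\pi_2\colon\rT_xX_\bkk\xrightarrow{\ \sim\ }M_0.
\end{equation}
In particular, the tangent hyperplanes of $Q_1\subset\PP(\Ker p)$ and $Q_2\subset\PP(\Ker q)$
at $[I]$ are $q=0$ and $p=0$, respectively. Up to translations, the two stereographic
projections from $[I]$ are therefore the following rational maps $X_\bkk\dashrightarrow M$:
\begin{equation*}
s_1=\frac{A}{q(A)}\pmod I,\qquad s_2=\frac{A^\#}{p(A^\#)}\pmod I.
\end{equation*}
They satisfy
\begin{equation}\label{eq:pq}
(p,q)(s_1)=(0,1),\qquad (p,q)(s_2)=(1,0).
\end{equation}

\begin{lemma}\label{lem:sum}
For general $(\mu_1,\mu_2)\in\bkk^2$, the map $\mu_1s_1+\mu_2s_2$ is a birational map from
$X_\bkk$ to the translate $\{p=\mu_2,\ q=\mu_1\}$ of~$M_0$.
\end{lemma}

\begin{proof}
For $B\in M$ put $E(B):=\bkk[B]/\langle I\rangle\subset M$, where $\bkk[B]\subset S$ is the
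algebra of polynomials in any matrix representing~$B$. By the Cayley--Hamilton theorem this
algebra is spanned by $I,B,B^2$. So $\dim E(B)\le2$, and equality is an open condition on~$B$.
By the same theorem, $A^\#\in\bkk[A]$.

Let $y\in X_\bkk$ be a general point. Both $s_1(y)$ and $s_2(y)$ lie in $E(s_1(y))$, and
by~\eqref{eq:pq} they form a basis of it. For $B=\mu_1s_1(y)+\mu_2s_2(y)$ we get
\begin{equation*}
E(B)\subset E(s_1(y))=\langle s_1(y),s_2(y)\rangle.
\end{equation*}
Equality holds for $(\mu_1,\mu_2)=(1,0)$, hence for general $(\mu_1,\mu_2,y)$. When it holds,
$s_1(y)$ is the only vector of $E(B)$ on which $(p,q)=(0,1)$. So $B$ determines $s_1(y)$, and
$s_1(y)$ determines~$y$. Thus $\mu_1s_1+\mu_2s_2$ is a generically injective map between
threefolds, and in characteristic~$0$ such a map is birational.
\end{proof}

\subsection{Rationality}

\begin{proposition}\label{prop:44}
A threefold of type \type{4,4} with a $\kk$-point is $\kk$-rational.
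\end{proposition}

\begin{proof}
Choose $x$ as above. Compose $\pi$ with a stereographic projection of the $\kk'$-quadric
$\pi(X_{\kk'})$ from $\pi(x)$, and then with the inverse of the differential of $\pi$ at~$x$.
This gives a rational map $s\colon X_{\kk'}\dashrightarrow\rT_xX\otimes_\kk\kk'$. Let a bar
denote conjugation over~$\kk$. For every $\lambda\in\kk'$ the map
\begin{equation*}
\varphi_\lambda=\lambda s+\bar\lambda\bar s\colon X\dashrightarrow\rT_xX\cong\Af^3_\kk
\end{equation*}
is defined over~$\kk$. Over $\bkk$, the map $\bar s$ is obtained from $\pi_2$ in the same way
as $s$ is obtained from~$\pi_1$. So, if we identify $\rT_xX_\bkk$ with $M_0$ by~$d\pi_1$,
then~\eqref{eq:diff} gives $s=c_1s_1$ and $\bar s=c_2s_2$ up to translations, with nonzero
constants $c_1,c_2\in\bkk$. The pairs $(\lambda c_1,\bar\lambda c_2)$, $\lambda\in\kk'$, are
Zariski dense in~$\bkk^2$. By Lemma~\ref{lem:sum}, some $\varphi_\lambda$ is birational
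over~$\bkk$, hence over~$\kk$.
\end{proof}

\section{Non-rationality of type \type{3,3}}\label{sec:33}

In this section we compute the Galois action on the intermediate Jacobian of a threefold of
type \type{3,3}.

\subsection{Intermediate Jacobians}\label{subsec:ij}

We need two general theorems. The first one is the Clemens--Griffiths criterion over a
non-closed field.

\begin{theorem}[{\cite[Proposition~2.3, Corollary~2.8, Lemma~2.10 and its proof]{BW}}]
\label{thm:bw}
To a smooth projective geometrically rational threefold $Y$ over $\kk$ one can attach a
principally polarized abelian variety $J(Y)$ over~$\kk$ and a Galois-equivariant isomorphism
$J(Y)(\bkk)\cong\CH^2(Y_\bkk)_{\mathrm{alg}}$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Suppose $Y_\bkk$ is the blowup of a smooth connected curve
$C\subset\PP^3_\bkk$. Then sending a point of $C$ to the fiber over it induces an isomorphism
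$\Jac(C)\cong J(Y)_\bkk$ of principally polarized abelian varieties.
\item[\textup{(b)}] Suppose $Y$ is $\kk$-rational. Then $J(Y)$, with its polarization, is
isomorphic over $\kk$ to the Jacobian of a smooth projective, possibly disconnected,
$\kk$-curve.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Torelli, see \cite[Theorem~12.1]{Milne}}]\label{thm:torelli}
Let $C$ and $C'$ be smooth connected projective curves of genus at least~$2$ over~$\bkk$. Every
isomorphism $\Jac(C)\to\Jac(C')$ of principally polarized abelian varieties equals $\pm g_*$
for some isomorphism $g\colon C\to C'$.
\end{theorem}

\subsection{A relation between lines}

Let $X$ have type \type{3,3}. In the notation of Lemma~\ref{lem:33}, a point $a\in\Gamma$
defines two lines
\begin{equation*}
L_i(a):=\pi_i^{-1}(v_i(a))\subset X_\bkk,\qquad i=1,2.
\end{equation*}
Pullback to the exceptional divisor of $\pi_i$, followed by pushforward to~$X_\bkk$, extends
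$L_i$ to a homomorphism $L_i\colon\Pic(\Gamma)\to\CH^2(X_\bkk)$.

\begin{lemma}\label{lem:sign}
The class $L_1(a)+L_2(a)\in\CH^2(X_\bkk)$ does not depend on $a\in\Gamma$. In other words,
$L_2=-L_1$ on $\Pic^0(\Gamma)$.
\end{lemma}

\begin{proof}
Fix $a$. The curve $L_2(a)$ is the strict transform under $\pi_1$ of the line
$\ell\subset\PP(V_1)$ cut out by the linear forms $b(-,v_2(a))$, where
$b\in W/\langle a\rangle$. Let $D_a$ be the divisor on~$\Gamma$ given by the scheme
$v_1^{-1}(\ell)$. The blowup formula~\cite[Theorem~6.7]{Fulton} gives
\begin{equation}\label{eq:blowup}
\pi_1^*[\ell]=L_2(a)+L_1(D_a).
\end{equation}

The projection from $\ell$ takes $u\in\PP(V_1)$ to the linear form $b\mapsto b(u,v_2(a))$ on
the $2$-dimensional space $W/\langle a\rangle$. For $u=v_1(c)$, with $c\in\Gamma$ general, this
form vanishes at $b=c$. So it is an equation of the line through $a$ and $c$ in~$\PP(W)$.
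Thus the projection of the space curve $v_1(\Gamma)$ from $\ell$ and the projection of the
plane curve $\Gamma$ from $a$ are the same map $\Gamma\to\PP^1$. Computing the pullback of
$\cO(1)$ in these two ways, we get
\begin{equation*}
h_1-D_a\sim h-a,
\end{equation*}
where $h_1$ and $h$ are the restrictions to $\Gamma$ of the hyperplane classes of $\PP(V_1)$
and~$\PP(W)$. Now~\eqref{eq:blowup} becomes $L_1(a)+L_2(a)=\pi_1^*[\ell]-L_1(h_1-h)$. The right
side does not depend on~$a$, since all lines in $\PP(V_1)$ are rationally equivalent.
\end{proof}

\subsection{Non-rationality}

\begin{proposition}\label{prop:33}
A threefold $X$ of type \type{3,3} with $\rho(X)=1$ is not $\kk$-rational.
\end{proposition}

\begin{proof}
Recall that we may assume $X(\kk)\ne\varnothing$, so that $X\subset\Res\PP^3_{\kk'}$. The Galois
group acts semilinearly on $V_1\oplus V_2=(\kk')^4\otimes_\kk\bkk$, and the elements that are
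nontrivial on $\kk'$ exchange the two summands. Hence it acts semilinearly on the bilinear
forms on $V_1\times V_2$. By the Koszul resolution, $W$ is the space of all such forms
vanishing on~$X_\bkk$, so $W$ is stable under this action. So is the condition that a form be
degenerate. This gives $\Gamma$, and hence $\Jac(\Gamma)$, a structure of a $\kk$-variety.

Fix $\sigma\in\Gal(\bkk/\kk)$ that is nontrivial on~$\kk'$. It exchanges left and right kernels,
so $\sigma(L_1(a))=L_2(\sigma a)$ for all $a\in\Gamma$. By Theorem~\ref{thm:bw}(a), the map
$L_1$ induces an isomorphism $\psi\colon\Jac(\Gamma)\to J(X)_\bkk$ of principally polarized
abelian varieties over~$\bkk$. Its conjugate ${}^\sigma\psi=\sigma\circ\psi\circ\sigma^{-1}$ is
induced by~$L_2$, so Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:twist}
{}^\sigma\psi=-\psi.
\end{equation}

Suppose that $X$ is $\kk$-rational. By Theorem~\ref{thm:bw}(b) we can identify $J(X)$ with
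$\Jac(C)$ for a $\kk$-curve~$C$. The theta divisor of $\Jac(\Gamma)$ is irreducible, so
$C_\bkk$ has exactly one component of positive genus. This component is defined over~$\kk$, and
we replace $C$ with it. By Theorem~\ref{thm:torelli} we have $\psi=\pm g_*$ for an isomorphism
$g\colon\Gamma\to C_\bkk$. By~\eqref{eq:twist}, the $\bkk$-automorphism
$g^{-1}\circ{}^\sigma g$ of $\Gamma$ acts as $-1$ on $\Jac(\Gamma)$, hence also on
$H^0(\Gamma,\Omega^1_\Gamma)$. So it acts trivially on the canonical image of~$\Gamma$. But a
smooth plane quartic is canonically embedded. Thus the automorphism is the identity, and it
cannot act as~$-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
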